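# The Decidable Templates of HyperLTL with Functional Specifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beutner, Carral, Finkbeiner, Hofmann, and Krötzsch proved that satisfiability of $\forall\exists^*$ HyperLTL formulas with a single eventuality is decidable, in 3EXPTIME, even if all traces must obey an arbitrary LTL formula. We show that this problem is EXPSPACE-complete and make it part of a complete classification. For every quantifier prefix and every LTL template for the body, we determine whether satisfiability is decidable. The answer depends only on the prefix and on which of three effectively recognizable patterns occur in the template. Every decidable case is in EXPSPACE. The new decidable cases include the prefix $\exists^*\forall\exists^*$, bodies with recurrence conditions, and bodies that count.

## 1 Introduction

Many information-flow requirements compare several executions of a system. Such requirements are called hyperproperties [10], and HyperLTL [9] expresses them by placing trace quantifiers in front of an LTL formula. For instance,

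$$\forall\pi\exists\pi'.\ \Box\big(\neg \mathit{secret}_{\pi'}\wedge(\mathit{out}_\pi\leftrightarrow \mathit{out}_{\pi'})\big)$$

says that every observable output can also be produced without the secret. Quantifier alternation of this kind makes satisfiability hard. The problem is decidable for $\exists^*\forall^*$ prefixes, undecidable for $\forall\exists$ [11], and $\Sigma^1_1$-complete in general [13].

Beutner et al. [2] split a specification into an arbitrary LTL formula, which describes single traces, and a hyperproperty of restricted shape. Their main decidability result concerns hyperproperties of the form $\forall\exists^*.\Diamond(\bigcirc^*)$. It gives a 2EXPTIME bound for $\forall\exists$ and a 3EXPTIME bound for $\forall\exists^*$. They also show that a single $\Box$, or a conjunction of two eventualities, leads to undecidability. This leaves open the exact complexity of their fragment, and which other prefixes and shapes are decidable. We answer both questions.

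**Templates.** We describe the shape of a body by a *template*: an LTL formula $\theta$ whose atoms are placeholders for local comparisons between traces. The fragment of [2] has the template $p_1\wedge\Diamond p_2$. We write $\mathrm{SAT}(P,\theta)$ for the satisfiability problem with prefix $P$, template $\theta$, and an arbitrary LTL specification.

**Example 1.** Consider agents that communicate under the control of a scheduler:

$$\exists\pi_0\forall\pi\exists\pi'.\ \Diamond(\mathit{grant}_{\pi_0}\wedge \mathit{send}_\pi\wedge \mathit{rec}_{\pi'})\ \wedge\ \Box\Diamond(\mathit{ping}_\pi\wedge \mathit{ack}_{\pi'}).$$

Every agent has a partner that receives its message in a granted slot and acknowledges infinitely many pings. The prefix and the template $\Diamond p_1\wedge\Box\Diamond p_2$ both lie outside the fragment of [2]. Our results decide such formulas together with any LTL description of the agents. ◁

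**Three Patterns.** Informally, a template has a *point pattern* if it can test one arbitrarily late position, as $\Diamond p$ does. It has a *pair pattern* if it can test the conjunction of two such positions, as $\Box p$ and $\Diamond p_1\wedge\Diamond p_2$ do. It has a *persistence pattern* if it can forbid infinitely many failures, as $\Diamond\Box p$ does. Every template with a pair pattern has a point pattern. The formal definitions are in Section 2.2.

**Main Results.** Since $\exists^*\forall^*$ prefixes are in EXPSPACE for arbitrary bodies [11], we consider the remaining prefixes.

**Theorem 2.** *Let $\theta$ be any template and $P$ any prefix not in $\exists^*\forall^*$. The complexity of $\mathrm{SAT}(P,\theta)$ is as given in Table 1. The lower bounds hold for each fixed $P$. The upper bounds hold even if $P$ is part of the input. The row to which $\theta$ belongs is computable.*

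| Patterns of $\theta$ | Example | $P\in\exists^*\forall\exists^*$ | All other $P$ |
|---|---|---|---|
| none | $p_1\wedge\Box\Diamond p_2$ | in NEXPTIME | in NEXPTIME |
| persistence only | $\Diamond\Box p$ | coRE-complete | coRE-complete |
| point only | $p_1\wedge\Diamond p_2\wedge\Box\Diamond p_3$ | EXPSPACE-complete | $\Sigma^1_1$-complete |
| point, and pair or persistence | $\Diamond p_1\wedge\Diamond p_2$ | undecidable | $\Sigma^1_1$-complete |

*Table 1. Satisfiability with an LTL specification, for prefixes outside $\exists^*\forall^*$.*

In particular, the fragment of [2] is EXPSPACE-complete, already for $\forall\exists$. It stays in EXPSPACE for $\exists^*\forall\exists^*$ and is $\Sigma^1_1$-complete for $\forall\forall\exists$ and $\forall\exists\forall$.

The decision procedure of [2] walks from one position that fulfills the eventuality to the next. General templates have no such positions. For example, "$p$ does not hold exactly once" belongs to the third row. We use a different idea. Without a pair pattern, the traces excluded from the largest model form a rectangular set. As a result, two colors per automaton state and position suffice to describe the information we need about that model.

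**Structure.** Section 2 fixes the definitions, and Section 3 deals with the infinite tails of traces. Section 4 proves the EXPSPACE bound. Section 5 proves the upper bounds for arbitrary prefixes, and Section 6 contains the lower bounds.

**Related Work.** The closest work is [2]. We take from it the notion of specification, the elimination of $\bigcirc$, the use of largest models, and the encoding of counters by marked positions. Mascle and Zimmermann [17] classify fragments by temporal depth, without a separate LTL specification. More recent work reduces satisfiability to first-order logic [3] or adds unconstrained trace quantifiers [7]. We know of no earlier improvement of the bounds in [2]. Classification by prefix follows the classical decision problem [5], where $\exists^*\forall\exists^*$ is the Ackermann class.

Several techniques come from elsewhere. The study of $\omega$-regular sets by Baire category is classical [12, 21]. Our links in Section 4 resemble the compact representations of Mal'tsev relations of Bulatov and Dalmau [6]. The EXPSPACE lower bound adapts the use of Chinese remaindering and serial evaluation by Göller and Lohrey [14].

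## 2 Preliminaries

### 2.1 HyperLTL and Specifications

A trace is an element of $(2^{AP})^\omega$, where the finite set $AP$ is part of the input. We use LTL with the operators $\bigcirc,\mathcal U,\Diamond,\Box$. A HyperLTL sentence $P.\phi$ consists of a prefix $P$ of trace quantifiers and an LTL body $\phi$ over atoms $a_\pi$. The quantifiers range over a set of traces, and the body is evaluated synchronously on the chosen traces.

A *specification* $(\psi,P.\phi)$ also contains an LTL formula $\psi$. It is *satisfiable* if $P.\phi$ has a nonempty model all of whose traces satisfy $\psi$. One more universal quantifier absorbs $\psi$, so this problem is in $\Sigma^1_1$ [13].

### 2.2 Templates and Patterns

A *local formula* is built with Boolean connectives and $\bigcirc$ from LTL formulas that each mention only one trace variable. For a template $\theta(p_1,\dots,p_n)$, an instance of $\mathrm{SAT}(P,\theta)$ is a specification $(\psi,P.\theta(\beta_1,\dots,\beta_n))$ with local $\beta_i$.

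We may assume that the $\beta_i$ are propositional: push $\bigcirc$ inwards and name each single-trace formula by a fresh proposition defined in $\psi$. Fresh propositions also let us refer to the previous position and to the position modulo a constant.

From now on $\theta$ is fixed. Let $A=2^{\{p_1,\dots,p_n\}}$, and let $L\subseteq A^\omega$ be the language of $\theta$.

**Definition 3.** Below, $u,x,y,v_b,w_b$ are finite words over $A$, with $x,y$ nonempty, $|v_0|=|v_1|$, and $|w_0|=|w_1|$. The word $z\in A^\omega$ is ultimately periodic, and $b,c,b_i$ range over $\{0,1\}$.

- A *point pattern* is a choice of words such that, for all $i\ge0$, $\ ux^iv_bz\in L$ iff $b=1$.
- A *pair pattern* is a choice such that, for all $i,j\ge0$, $\ ux^iv_by^jw_cz\in L$ iff $b=c=1$.
- A *persistence pattern* is a choice with $v_0,v_1$ nonempty such that $uv_1^\omega\in L$, while $uv_{b_0}v_{b_1}\cdots\notin L$ whenever infinitely many $b_i$ are $0$.

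**Example 4.** The template $p_1\wedge\Diamond p_2\wedge\Box\Diamond p_3$ has a point pattern. It has no pair pattern. Indeed, for $i\ge1$ the four words have the same first letter and the same tail, and an occurrence of $p_2$ survives at least one of the two single-bit changes. It has no persistence pattern, since $uv_1^\omega\in L$ implies $u(v_1v_0)^\omega\in L$. The same holds if the first or last conjunct is omitted.

The template "$p$ does not hold exactly once" also has only a point pattern. The same implication excludes persistence. A pair pattern is impossible because the numbers $n_{bc}$ of occurrences of $p$ satisfy $n_{00}+n_{11}=n_{01}+n_{10}$. ◁

Since $L$ is $\omega$-regular, one can compute a finite monoid $S$ and a surjective morphism $h:A^*\to S$ with the following property [19]. For nonempty words $u_i$, whether $u_0u_1\cdots$ lies in $L$ depends only on the *values* $h(u_0),h(u_1),\dots$. This gives meaning to expressions such as $se^\omega\in L$. Put $K=|S|$.

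**Lemma 5.** *Let $|u|,|u'|\ge K$, $|v_0|=|v_1|$, $|w_0|=|w_1|$, and $z\in A^\omega$.*

*(a) If $\theta$ has no point pattern, then $uv_0z\in L$ iff $uv_1z\in L$.*

*(b) If $\theta$ has no pair pattern, then the number of pairs $(b,c)$ with $uv_bu'w_cz\in L$ is not one.*

*(c) $\theta$ has a persistence pattern iff there are $s\in S$ and values $e,f$ of two nonempty words of equal length such that $ef=f$, $se^\omega\in L$, and $sf^\omega\notin L$.*

*Moreover, the existence of each pattern is decidable.*

*Proof.* By Ramsey's theorem, we can replace $z$ by an ultimately periodic word without changing any of the memberships. Two prefixes of $u$ have the same value, so $u$ has a nonempty factor that can be pumped without changing $h(u)$. The same is true of $u'$. A counterexample to (a) or (b) therefore gives a point or pair pattern, after renaming the bits.

For (c), let $u,v_1,v_0$ have the values $s,e,f$, with $|v_0|=|v_1|$. A sequence with infinitely many $v_0$ splits into factors $v_1^jv_0$, each of value $f$. So we have a persistence pattern. Conversely, given a pattern, choose $j$ with $h(v_1^j)$ idempotent and use the values of $v_1^{2j}$ and $v_1^jv_0^j$.

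A point or pair pattern with $i,j\ge K$ violates the conclusion of (a) or (b), respectively. Thus all three patterns are characterized by conditions on finitely many elements of $S$. These conditions can be checked, because the pairs of values of words of equal length are generated in $S\times S$ by the pairs of values of letters. ∎

### 2.3 Automata

We use Büchi automata whose states are labeled by letters, so that each run determines a trace.

**Lemma 6.** *After adding polynomially many fresh propositions, $\psi$ has an automaton $\mathcal A$ with an exponential state set $Q$ such that:*

*(A1) Every finite run extends to an accepting run.*

*(A2) If a finite run and an accepting run are in the same state at some position, then the finite run extends to a run that eventually coincides with the accepting one.*

*(A3) In an accepting run, the state at position $n$ determines the propositions used in the body at all positions in $[0,K)$ and $[n,n+K)$.*

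*Proof.* For (A3), record this information in fresh propositions. Then take an exponential automaton for $\psi$ [23].

Let $C$ be a strongly connected component that contains a cycle through an accepting state. Let $d$ be its period and $C_0,\dots,C_{d-1}$ its cyclic classes. Form a copy of the automaton with states $(q,i)$, where $i\in\mathbb Z_d$ starts arbitrarily and increases by one in each step. Allow $q\in C$ only if $q\in C_i$, and keep only the accepting states in $C$. Take the disjoint union of these copies and delete all states from which no accepting path starts. This preserves the language and gives (A1).

For (A2), extend the finite run until it is in $C$. The two runs have the same counter $i$, so they are eventually in the same cyclic class at the same time. For all large $t$, every state of $C_i$ has a path of length $t$ to every state of $C_{i+t}$. Hence the finite run can join the accepting one. ∎

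### 2.4 Machines

A *counter system* has $k\geq2$ counters, a finite set of commands, and a successor relation on commands. For each counter $j$, a command $\kappa$ prescribes whether the counter is zero, and gives an update $\Delta_j(\kappa)\in\{-1,0,1,*\}$. The update $*$ allows any new value. A *computation* is an infinite sequence of commands and vectors in $\mathbb N^k$ that respects these rules. It may start in any configuration.

**Lemma 7.** *The existence of a computation is undecidable for two counters without $*$. It is $\Sigma^1_1$-hard in general.*

*Proof.* It is undecidable whether a deterministic two-counter machine halts from every configuration [4, 15]. This gives the first claim.

It is $\Sigma^1_1$-hard to decide whether a primitive recursive relation $\prec$ on $\mathbb N$ has an infinite descending chain [20]. Compute $\prec$ by a LOOP program, with a private counter for each loop. Such a program terminates from every control location and all counter values. Our system repeats the following steps: set $y:=*$, clear the auxiliary counters, block unless $y\prec x$, and copy $y$ to $x$. Every computation reaches the start of this cycle and then produces a descending chain. Conversely, every descending chain gives a computation. ∎

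## 3 Generic Runs

A template may constrain infinitely many positions. In this section, we show that without persistence a finite initial segment still certifies the body, provided that the runs are continued generically.

Let $\Omega$ be the set of accepting runs of $\mathcal A$. A *stem* is a $j$-tuple of finite runs of equal length. Its *cylinder* is the set of its extensions in $\Omega^j$. With the topology generated by cylinders, $\Omega^j$ is a dense $G_\delta$ subset of the compact space of all $j$-tuples of infinite runs. So the Baire category theorem holds in cylinders and in countable products of cylinders. A *generic* choice is a choice in the intersection of the countably many comeager sets under discussion.

Assign to each trace variable either a fixed accepting run or one of $j$ coordinates. Evaluating the $\beta_i$ then maps each $\bar r\in\Omega^j$ to a word $\lambda(\bar r)\in A^\omega$, whose letter at position $n$ depends only on $n$ and $\bar r(n)$. We call

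$$R=\{\bar r\in\Omega^j:\lambda(\bar r)\in L\}$$

a *relation of the body*. A stem or its cylinder *forces* a set if that set is comeager in the cylinder. Let $R^*$ be the union of the cylinders that force $R$. This is an open set.

**Lemma 8.** *Let $R$ be a relation of the body.*

*(a) If $\theta$ has no persistence pattern, then $R\subseteq R^*$.*

*(b) If $\theta$ has no pair pattern, then every tuple lies in a cylinder that forces $R$ or forces its complement.*

*Proof.* Fix $\bar r\in\Omega^j$. For $i<i'$, let $G(i,i')$ be the set of values of the factors $\lambda(\bar r')[i,i')$, where $\bar r'$ agrees with $\bar r$ at positions $i$ and $i'$. Color the pair $(i,i')$ by $G(i,i')$ together with the value of $\lambda(\bar r)[i,i')$. Ramsey's theorem gives positions $n_0<n_1<\cdots$, at least $K$ apart, all of whose pairs have the same color $(G,e)$. Then $e=e^2\in G$ and $GG\subseteq G$. The value $s$ of $\lambda(\bar r)[0,n_1)$ satisfies $se=s$.

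Let $H=eGe$, a finite monoid, and let $F$ be the set of idempotents in its minimal ideal. We use two standard facts [19]. For $f\in F$, the set $fHf$ is a group with identity $f$. For $g\in H$, the set $gH$ meets $F$.

Let $U$ be the cylinder of $\bar r$ up to $n_1$. For $t\in S$, a *$t$-stem* is a stem that agrees with $\bar r$ up to $n_1$, ends at some position $n_i$ with $i\geq 1$ in the states $\bar r(n_i)$, and whose word on $[0,n_i)$ has value $t$. By the choice of the $n_i$, a $t$-stem extends by one block to a $tg$-stem for any $g\in G$. By (A2), any extension of a $t$-stem can be made to rejoin $\bar r$ at some later $n_i$, and the added part then has a value in $G$.

In particular, every stem inside $U$ extends to an $sg$-stem for some $g\in G$. Since $sge=s(ege)$, it extends further to an $sf$-stem for some $f\in F$. So the cylinders of such stems have a dense union in $U$.

*Claim. For $f\in F$, an $sf$-stem forces $R$ if $sf^\omega\in L$, and forces the complement of $R$ otherwise.*

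Consider the Banach–Mazur game in which two players alternately extend the stem. After each move of the opponent, we rejoin $\bar r$. Let $g\in G$ be the value added since the end of our previous turn, or since the start of the game. We append a block of value $(fgf)^{-1}$, with the inverse taken in $fHf$, and then a block of value $f$. Note that $fg(fgf)^{-1}=f$. Cutting the play before each of our blocks of value $f$ therefore gives a factorization with values $sf,f,f,\dots$. By the Banach–Mazur theorem [16, Theorem 8.33], comeager many extensions have such a factorization. This proves the claim.

(a) If $\bar r\in R$, then $se^\omega\in L$. All elements of $G$ are values of words of length $n_1-n_0$. Lemma 5(c) therefore gives $sf^\omega\in L$ for every $f\in F$. By the claim and density, $U$ forces $R$.

(b) It suffices to show that $sf^\omega\in L$ holds for all $f\in F$ or for none. Suppose that $sf^\omega\in L$ and $sf'^\omega\notin L$ with $f,f'\in F$. Modify the stem of $\bar r$ up to $n_4$ in four ways. Give the block $[n_1,n_2)$ the value $e$ or $f'$, and give the block $[n_3,n_4)$ the value $f$ or $f'$. The choice $(e,f)$ is an $sf$-stem and forces $R$. The other three choices are or extend $sf'$-stems, so they force the complement. All four stems end in $\bar r(n_4)$. With a common generic continuation, exactly one of the four words lies in $L$. This contradicts Lemma 5(b). ∎

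## 4 The Ackermann Prefix

We now prove the main upper bound.

**Theorem 9.** *If $\theta$ has neither a pair pattern nor a persistence pattern, then $\mathrm{SAT}(\exists^*\forall\exists^*,\theta)$ is in EXPSPACE.*

We assume these hypotheses throughout the section. Let the prefix be $\exists^k\forall\exists^m$, with $m\ge1$ without loss of generality. We first replace the body by its open version. We then show that models can be certified by diagrams of bounded width, and finally search for a diagram with an automaton.

### 4.1 Self-Supporting Sets

Fix runs $\bar c=(c_1,\dots,c_k)\in\Omega^k$ for the leading variables. Let $R\subseteq\Omega^{1+m}$ be the resulting relation of the body. Let $R_i\subseteq\Omega^m$ be the relation obtained by also setting the universal variable to $c_i$. For $V\subseteq\Omega$, put

$$\mathrm{Pre}(V)=\{r\in\Omega:(r,\bar r')\in R^*\text{ for some }\bar r'\in V^m\}.$$

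A nonempty set $W\subseteq\Omega$ is *self-supporting* if $W\subseteq\mathrm{Pre}(W)$ and every $R_i^*$ meets $W^m$.

**Lemma 10.** *The specification is satisfiable iff a self-supporting set exists for some $\bar c$.*

*Proof.* Given a model, let $\bar c$ be accepting runs of witnesses for the leading variables. Let $W$ consist of all accepting runs of traces in the model. By Lemma 8(a), $W$ is self-supporting.

Conversely, build a countable forest whose nodes are labeled by members of $W$. It has one arbitrary root and, for each $i$, a group of $m$ roots labeled by a tuple in $R_i^*$. Each node has $m$ children, whose labels form a tuple in $R^*$ with the label of the node.

Each node belongs to at most two of these tuples. So we can choose a cylinder $U_v$ around the label of each node $v$ such that, for every tuple, the corresponding relation is comeager in the product of its cylinders. The nodes within a tuple are distinct, so each tuple defines a comeager subset of $\prod_vU_v$. A generic point of this product satisfies all these relations. Its traces, together with those of $\bar c$, form a model. ∎

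### 4.2 Rectangular Sets

A *cut* is a pair $(n,q)$ of a position and a state. A *head* at this cut is a finite run on $[0,n]$ that ends in $q$. A *tail* is an accepting path on $[n,\infty)$ that starts in $q$. A head $a$ and a tail $b$ combine to a run $ab\in\Omega$.

A set $D\subseteq\Omega$ is *rectangular* if the following holds for all heads $a_0,a_1$ and tails $b_0,b_1$ at a common cut: whenever three of the runs $a_ib_j$ lie in $D$, so does the fourth.

**Lemma 11.** *Let $T$ be a relation of the body, and fix all its coordinates but one. The set of runs that complete the tuple to one outside $T^*$ is closed and rectangular.*

*Proof.* The set is closed because $T^*$ is open. Consider the four tuples obtained from runs $a_ib_j$ at a cut $(n,q)$. By Lemma 8(b), there is $N\ge n+K$ such that each of their stems up to $N$ forces $T$ or its complement. The first case occurs exactly for the tuples in $T^*$.

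By (A2), we can change $b_1$ after $N$ so that it coincides with $b_0$ from some position $N'>N$ on. Now replace all four tuples after $N'$ by one common generic continuation. A modified tuple lies in $T$ iff the original tuple lies in $T^*$.

If $n<K$, then by (A3) the four words do not depend on $i$. Otherwise, (A3) shows that they agree on $[0,K)$ and on $[n,n+K)$, so Lemma 5(b) applies. In neither case does exactly one of them lie in $L$. ∎

### 4.3 Diagrams

Let $\hat Q=Q\times\{1,2\}$. A *diagram* is a sequence of edge sets $E_n\subseteq\hat Q\times\hat Q$. A *path* is a sequence in $\hat Q^\omega$ whose $n$-th step lies in $E_n$ for every $n$ and whose projection to $Q$ lies in $\Omega$. Let $V$ be the set of projections of paths.

A path with projection $r$ is *supported* if $(r,\bar r')\in R$ for some $\bar r'\in V^m$. This definition uses $R$ rather than $R^*$, so that an automaton can check it. Two edges of $E_n$ with the same target are *linked* if they are the $n$-th steps of two supported paths whose projections agree from position $n+1$ on. The diagram is *valid* if:

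- **(D1)** $E_0\neq\emptyset$, and every $R_i$ meets $V^m$.
- **(D2)** Every edge is linked to itself, and any two edges of $E_n$ with the same target are connected by a chain of links.

**Lemma 12.** *For each $\bar c$, a self-supporting set exists iff a valid diagram exists.*

*Proof.* Suppose that a diagram is valid. Let $W$ be the set of projections of supported paths. It is nonempty by (D1) and (D2). We claim that

$$\text{every closed rectangular set }D\supseteq W\text{ contains }V.\tag{1}$$

For a head $a$, let $D_a=\{b:ab\in D\}$ be its *residual*. We show by induction on $n$ that initial segments of paths that end in the same element of $\hat Q$ at position $n$ have projections with the same residual. For $n=0$ the projections are equal.

For the induction step, the hypothesis shows that all segments ending with a given edge $\varepsilon\in E_n$ have the same residual $D_\varepsilon$. This residual contains the tail of every supported path through $\varepsilon$. So it is nonempty, and linked edges have intersecting residuals. By rectangularity, intersecting residuals at the same cut are equal. Now (D2) completes the step.

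Since these residuals are nonempty, every head of a run in $V$ extends to a run in $D$. As $D$ is closed, (1) follows.

Now take a tuple in $R^*$ or $R_i^*$ with a coordinate in $V$. We can replace that coordinate by a member of $W$ and stay in the relation. Otherwise the corresponding set from Lemma 11 would contain $W$ but not $V$, contradicting (1). By Lemma 8(a), the tuples that witness support and (D1) lie in $R^*$ and $R_i^*$. Replacing their $m$ witnesses one at a time shows that $W$ is self-supporting.

For the converse, let $W$ be the union of all self-supporting sets. Then $W$ and $\mathrm{Pre}(W)$ are both self-supporting, so $W=\mathrm{Pre}(W)$. By Lemma 11, $\Omega\setminus W$ is an intersection of closed rectangular sets. Hence it is closed and rectangular.

At each cut, consider the bipartite graph that joins a head $a$ to a tail $b$ if $ab\in W$. At most two components of this graph contain an edge. Indeed, suppose that $a_1b_1,a_2b_2,a_3b_3\in W$ lie in different components. Then $a_1b_2,a_3b_1,a_3b_2\notin W$, and rectangularity gives $a_1b_1\notin W$, a contradiction.

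Color the components that contain an edge by $1$ and $2$. Each $r\in W$ now has a color at every position, and so lifts to a sequence in $\hat Q^\omega$. Let $E_n$ consist of the $n$-th steps of these lifts. Then $W\subseteq V$. Each set $W^m\cap R_i^*$ is nonempty and open, so it meets $R_i$. This proves (D1).

Next, let $r,r'\in W$ agree from position $n+1$ on, where $r=r'$ is allowed. We show that the $n$-th steps of their lifts are linked. They have the same target, since $r$ and $r'$ share a tail at that cut. Choose $m$ witnesses in $W$ for each of the two runs. Take $N>n$ so large that the cylinders of all these runs up to $N$ lie in $W$, and the stems of both tuples up to $N$ force $R$. Continue generically after $N$, using one common continuation for $r$ and $r'$ and independent continuations for the $2m$ witnesses.

All the new runs lie in $W$, and both new tuples lie in $R$. Runs of $W$ with a common head have the same color at that cut, so the $n$-th steps have not changed. Hence these steps are linked. Taking $r=r'$ shows that every edge is linked to itself.

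Finally, two edges of $E_n$ with the same target come from runs in the same component at a cut $(n+1,q)$. These runs are joined by a sequence of runs in $W$ in which neighbors share a head or a tail. Neighbors that share a head use the same edge. Neighbors that share a tail use linked edges. This proves (D2). ∎

### 4.4 Finding a Valid Diagram

*Proof of Theorem 9.* By Lemmas 10 and 12, it suffices to search for $\bar c$ and a valid diagram. We read them as an infinite word whose $n$-th letter is $(\bar c(n),E_n,\Lambda_n)$. Here $\Lambda_n$ is a set of claimed links on $E_n$. That $\Lambda_n$ is reflexive, relates only edges with a common target, and connects all such edges is a condition on a single letter. The conditions $c_i\in\Omega$ and (D1) are checked by polynomially many Büchi automata with exponentially many states.

It remains to verify the claimed links. Let $\mathcal N$ be a Büchi automaton that guesses two paths and $2m$ witness paths, and runs an automaton for $L$ on each of the two tuples. It has exponentially many states. A pair in $\Lambda_n$ is linked iff $\mathcal N$ has an accepting run that uses this pair at step $n$ and keeps the two projections equal afterwards.

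Annotate position $n$ with the set $Z_n$ of states that $\mathcal N$ can reach there. The subset construction checks this annotation. For each $n$ and each pair in $\Lambda_n$, an alternating automaton starts a copy of $\mathcal N$ in some state of $Z_n$. The copy must use the given pair and then keep the two projections equal. This alternating Büchi automaton has exponentially many states. The Miyano–Hayashi construction [18] turns it into a nondeterministic Büchi automaton whose states are pairs of sets of its states.

The product of all these automata has states and letters of exponential bit length, and its transitions can be checked in exponential space. Guessing an accepting lasso therefore takes nondeterministic exponential space. Savitch's theorem completes the proof. ∎

## 5 Arbitrary Prefixes

Throughout this section, $\theta$ has no point pattern. Lemma 5(a) and (A3) then give the following invariance.

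> **(I)** The truth of the body does not change if accepting runs are replaced by accepting runs that have the same initial states and differ from them at finitely many positions.

### 5.1 Templates without Patterns

**Theorem 13.** *If $\theta$ has no point pattern and no persistence pattern, then satisfiability is in NEXPTIME, with an arbitrary prefix as part of the input.*

*Proof.* Let $P$ have $\ell$ quantifiers. For a nonempty set $M$ of initial states, consider the finite universe $M\times\{1,\dots,\ell\}$. Call an assignment of elements to variables *good* if its distinct elements can be given accepting runs, starting in their respective states, under which the body holds. We claim that the specification is satisfiable iff, for some $M$, the sentence "$P$. the assignment is good" holds in this universe. This proves the theorem: we guess $M$ and test exponentially many assignments, each by a Büchi nonemptiness check of exponential size.

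Given a model, fix an accepting run for each of its traces, and let $M$ be the set of their initial states. Evaluate the quantifiers in both universes in parallel, maintaining a map from the elements used so far to traces with matching initial states. Map a new universally chosen element to any such trace. Answer an existential choice in the model by an unused element with the right initial state. At the end, the map shows that the assignment is good.

Conversely, fix a good assignment with $j$ distinct elements. Let $R\subseteq\Omega^j$ be its relation, and let $U_0$ be the cylinder given by its initial states. By Lemma 8(a), some cylinder $U\subseteq U_0$ forces $R$. Let $U'\subseteq U_0$ be any cylinder. By (A2), the stems of $U$ and $U'$ have extensions of equal length that end in the same states. By (I), the same continuations put these two extensions into $R$. So $U'$ contains a cylinder that forces $R$. Hence $R$ is comeager in $U_0$.

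Now choose generically one run for each element of the universe. Every good assignment then satisfies the body, so the traces of these runs form a model. ∎

### 5.2 Templates with Persistence

**Theorem 14.** *If $\theta$ has no point pattern, then satisfiability is in coRE, with an arbitrary prefix as part of the input.*

*Proof.* By [11], we may assume that $P\notin\exists^*\forall^*$. Skolemize the prefix, add a constant, and enumerate the ground terms as $t_1,t_2,\dots$. The specification is satisfiable iff accepting runs can be assigned to the terms so that all ground instances of the body hold. Let $Y_j\subseteq\Omega^j$ consist of the assignments to $t_1,\dots,t_j$ that satisfy all instances using only these terms. This set is effectively $\omega$-regular. So it suffices to prove satisfiability under the assumption that every $Y_j$ is nonempty.

Let $\Gamma_j$ be the product of $j$ copies of $\mathcal A$ with one deterministic Muller automaton for each such instance. A $j$-tuple of runs induces a path in $\Gamma_j$. Its membership in $Y_j$ depends only on the set $Z$ of states that this path visits infinitely often. The graph induced on $Z$ is strongly connected. The *phase* of the path is the eventual difference between the index of its cyclic class in this graph and its position, modulo the period. The *profile* of the tuple consists of its initial states, $Z$, and the phase.

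There are finitely many profiles for each $j$. By König's lemma, there are profiles $\rho_1,\rho_2,\dots$ and tuples $\bar r^j\in Y_j$ such that the first $i$ coordinates of $\bar r^j$ have profile $\rho_i$ for all $i\le j$. Let $Z_j$ be the set in $\rho_j$. Then $Z_j$ projects onto $Z_i$ for $i\le j$.

We define limit runs using positions $n_1<n_2<\cdots$, where the path of $\bar r^j$ stays in $Z_j$ from $n_j$ on. The $j$-th run copies the last coordinate of $\bar r^j$ up to $n_j$. On $[n_j,n_{j+1}]$, the first $j$ runs are read off a path in $Z_j$. This path follows the path of $\bar r^j$ until it has visited all of $Z_j$. It then moves within $Z_j$ to join the projected path of $\bar r^{j+1}$ at $n_{j+1}$. The two paths have the same phase, so this is possible for all large $n_{j+1}$.

Fix $j$, and replace the first $j$ limit runs before $n_j$ by $\bar r^j$. From $n_j$ on, the induced path in $\Gamma_j$ is the concatenation of the projections of the paths just chosen. It visits exactly $Z_j$ infinitely often, so the modified tuple lies in $Y_j$. By (I), so do the first $j$ limit runs. Hence all ground instances hold. ∎

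## 6 Lower Bounds

We first show that each pattern simulates a simple body. We then give reductions for the prefixes $\forall\exists$, $\forall\exists\forall$, and $\forall\forall\exists$. Larger prefixes inherit the bounds through unused quantifiers.

### 6.1 Simulating Tests

**Lemma 15.** *Let $\beta$ be a local formula, $\pi$ a variable of $P$, and $\#$ a proposition. The following transformations take polynomial time.*

*(a) Suppose that $\theta$ has a point pattern and $\psi$ makes $\#$ hold exactly once, or that $\theta$ has a pair pattern and $\psi$ makes $\#$ hold once or twice. Then $(\psi,P.\Box(\#_\pi\to\beta))$ can be transformed into an equisatisfiable instance of $\mathrm{SAT}(P,\theta)$.*

*(b) Suppose that $\theta$ has a persistence pattern. Then one can construct an instance of $\mathrm{SAT}(P,\theta)$ that is satisfiable if $(\psi,P.\Box\beta)$ is, and only if $(\psi,P.\Diamond\Box\beta)$ is.*

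*Proof.* Make $\beta$ propositional. Stretch each trace by prepending $|u|$ blank positions and repeating every letter $d$ times, for a constant $d$. An LTL formula describes the stretched models of $\psi$, using a clock and $\bigcirc^d$ in place of $\bigcirc$. The truth value of $\beta$ is constant on each block.

For a pair pattern, let $d\ge|v_0|+|w_0|$ be a multiple of $|x||y|$. If the first and last marks of a trace lie in blocks $i\le j$, put

$$\sigma_{bc}=u\,x^{id/|x|}\,v_b\,y^{(j-i)d/|y|}\,w_c\,z .$$

The factor $v_b$ lies in block $i$, and $w_c$ lies in block $j$. Let fresh propositions on the trace spell $\sigma_{00}$ and $\sigma_{11}$. A fixed finite automaton can check these words against the marks, so LTL can enforce them with further fresh propositions.

Fill the placeholders so that $\theta$ reads the current letter of $\sigma_{11}$ on $\pi$ if $\beta$ holds, and that of $\sigma_{00}$ otherwise. The word read is $\sigma_{bc}$, where $b$ and $c$ are the truth values of $\beta$ at the first and last marks. It lies in $L$ iff $b=c=1$. For a point pattern, do the same with the words $ux^{id/|x|}v_bz$.

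For (b), take $d=|v_0|$ and spell $uv_0^\omega$ and $uv_1^\omega$. The word read is $uv_{b_0}v_{b_1}\cdots$, where $b_i$ is the truth value of $\beta$ in block $i$. So $\Box\beta$ implies the new body, and the new body implies $\Diamond\Box\beta$. ∎

**Remark 16.** If $L$ is neither empty nor $A^\omega$, we can keep all original propositions constant and spell one ultimately periodic word inside $L$ and one outside. This simulates the $\forall^*\exists^*$ formulas without temporal operators, whose satisfiability is NEXPTIME-hard [2, Section 3.4]. So Theorem 13 is optimal for every such template. ◁

### 6.2 Exponential Space

**Theorem 17.** *If $\theta$ has a point pattern, then $\mathrm{SAT}(\forall\exists,\theta)$ is EXPSPACE-hard.*

*Proof.* A *clocked machine* is a deterministic machine with polynomially many bits of storage and a clock $t\in\mathbb N$. In one step, it reads $t$ modulo a positive number determined by its storage. It then either blocks, or updates its storage and increases $t$ by zero or one. A circuit of polynomial size describes the step.

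We encode a configuration by a trace with the storage in constant propositions and $\#$ at position $t$. A binary counter on the trace holds the current position modulo the chosen number. Further propositions hold the gate values of the circuit. An LTL formula $\psi$ of polynomial size enforces this encoding. At the mark of $\pi$, a local formula $\beta$ can state that the machine does not block and that $\pi'$ encodes the next configuration. Thus $(\psi,\forall\pi\exists\pi'.\Box(\#_\pi\to\beta))$ is satisfiable iff the machine has an infinite run from some configuration. By Lemma 15(a), it remains to show that this question is EXPSPACE-hard.

Quantified Boolean formulas in prenex conjunctive normal form are PSPACE-complete under logspace reductions [22]. By padding, an instance of any EXPSPACE problem reduces to such a formula $\Phi$ of exponential size, whose symbols are computable in polynomial space. Let $\Phi$ have $N$ variables, and let $M\ge2^N$ be the product of the first $N$ primes.

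Chiu, Davida, and Litow [8] show that the $N$ least significant bits of $t\bmod M$ are computable in space $O(\log N)$ from the residues of $t$ modulo these primes (see also [14]). So a clocked machine can compute each of these bits on demand. We regard them as an assignment, with the outermost variable as the most significant bit. As $t\bmod M$ runs from $0$ to $2^N-1$, the machine sees the leaves of the evaluation tree of $\Phi$ from left to right.

The machine works in rounds, one for each clock value. Between rounds, it erases everything except a register. The register is empty or holds a pair $(i,b)$, meaning that the ancestor of the current leaf at depth $i$ has truth value $b$. A round proceeds as follows.

1. If $t\equiv0\pmod M$, empty the register.
2. If the register is empty, evaluate the matrix of $\Phi$ at the current leaf, with result $b$, and store $(N,b)$.
3. Repeat the following while the register holds $(i,b)$ with $i>0$ and the current leaf is the last one below its ancestor at depth $i$. If variable $i$ is $1$, or if $b$ decides the $i$-th quantifier (true for $\exists$, false for $\forall$), store $(i-1,b)$. Otherwise empty the register.
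4. Block if the register holds $(0,\mathit{false})$. Otherwise increase the clock.

This is short-circuit evaluation. Starting from $t\equiv0\pmod M$, the register holds $(0,b)$ after at most $2^N$ rounds, where $b$ is the truth value of $\Phi$. It keeps this content until the next reset.

Add a step counter that blocks any round exceeding the exponential time bound of a correct round. An infinite run from any configuration then increases the clock infinitely often. It therefore starts a correct round with $t\equiv0\pmod M$, and so $\Phi$ is true. Conversely, if $\Phi$ is true, the run from the start of the round for $t=0$ is infinite. ∎

### 6.3 Pair and Persistence Patterns

**Theorem 18.** *The problem $\mathrm{SAT}(\forall\exists,\theta)$ is undecidable if $\theta$ has a pair pattern. It is coRE-hard if $\theta$ has a persistence pattern.*

*Proof.* For a pair pattern, take a two-counter system as in Lemma 7. A trace stores a command $\kappa$ in constant propositions and has one marker for each counter, at the position given by its value. The formula $\psi$ checks the zero tests and makes $\#$ hold exactly at the markers.

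Let $\beta$ say that the command of $\pi'$ is a successor of the command $\kappa$ of $\pi$. Let it also say that, if marker $j$ holds now on $\pi$, then it holds at displacement $\Delta_j(\kappa)$ on $\pi'$. Then $(\psi,\forall\pi\exists\pi'.\Box(\#_\pi\to\beta))$ is satisfiable iff the system has a computation. Apply Lemma 15(a).

For persistence, we use that it is coRE-complete whether a finite set of Wang tiles can tile the plane [1]. Let $\psi$ describe horizontally matching rows of tiles. Let $\beta$ say that the current tile of $\pi'$ fits on top of that of $\pi$. A tiling of the plane gives a model of $(\psi,\forall\pi\exists\pi'.\Box\beta)$. In a model of $(\psi,\forall\pi\exists\pi'.\Diamond\Box\beta)$, any finite chain of witnesses matches vertically from some position on. So arbitrarily large squares can be tiled, and by compactness so can the plane. Apply Lemma 15(b). ∎

### 6.4 Two Universal Quantifiers

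**Theorem 19.** *If $\theta$ has a point pattern, then $\mathrm{SAT}(\forall\exists\forall,\theta)$ and $\mathrm{SAT}(\forall\forall\exists,\theta)$ are $\Sigma^1_1$-hard.*

*Proof.* Take a counter system with counters $0,\dots,k-1$, where $k\ge2$. In both reductions, every trace has exactly one mark $\#$, whose position we call its *offset*. The variables are $\pi,\pi',\pi''$ in this order, and the body is $\Box(\#_{\pi''}\to\beta)$. Thus $\beta$ is tested at the offset of $\pi''$. By Lemmas 7 and 15(a), it suffices to make the specification satisfiable iff the system has a computation.

*The prefix $\forall\exists\forall$.* A trace with offset $o$ stores a command $\kappa$ in constant propositions. It encodes the value $x_j$ of counter $j$ by a marker at $o+x_j$, and $\psi$ checks the zero tests. The formula $\beta$ states three things:

- The command of $\pi'$ is a successor of the command $\kappa$ of $\pi$.
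- If $\#$ holds now on $\pi$, then it holds next on $\pi'$.
- If marker $j$ holds now on $\pi$ and $\Delta_j(\kappa)\ne*$, then it holds $1+\Delta_j(\kappa)$ steps later on $\pi'$.

A computation gives a model in which configuration $i$ has offset $i$. Conversely, in any model, choosing $\pi''=\pi$ shows that the witness for a trace with offset $o$ has offset $o+1$. Hence all offsets from $o$ on occur, and $\beta$ is tested at every marker of $\pi$. Following witnesses gives a computation.

*The prefix $\forall\forall\exists$.* Now a trace with offset $o$ stores a command and only the counter $j=o\bmod k$. Its value $x$ is encoded by a marker at $o+x$. Constant propositions record $o$ modulo $k$ and modulo $k+1$, and $\psi$ checks the zero test for counter $j$.

Let $o,\kappa,j$ belong to $\pi$, and let $o',\kappa'$ belong to $\pi'$. At position $n$, the formula $\beta$ requires one of the following local conditions:

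1. $o=o'=n-1$.
2. $o=n$ and $o'\notin\{o,o+1,o+k\}$.
3. $o=n$ and $o'=o+1$. Moreover, $\kappa'=\kappa$ if $j<k-1$, and $\kappa'$ is a successor of $\kappa$ if $j=k-1$.
4. The value marker of $\pi$ is at $n$, and $o'\equiv o+k\pmod{k+1}$. Moreover, $\Delta_j(\kappa)=*$ or the value marker of $\pi'$ is at $n+k+\Delta_j(\kappa)$.

Given a computation, encode counter $j$ of configuration $i$ at offset $ik+j$. All offsets occur, so $\pi''$ can select any position. For each pair of traces, one of the four conditions holds somewhere.

Conversely, the differences $0,1,k$ are distinct modulo $k+1$. If $o'-o$ is $0$, $1$, or $k$, then only condition 1, 3, or 4, respectively, can apply. In any model, condition 1 therefore shows that all sufficiently large offsets occur. Choose one trace for each of them. By condition 3, the traces with offsets $ik,\dots,ik+k-1$ have a common command, and consecutive groups have consecutive commands. By condition 4, all counters are updated correctly. This gives a computation. ∎

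### 6.5 Overview

*Proof of Theorem 2.* A prefix outside $\exists^*\forall^*$ contains $\forall\exists$ as a subsequence. If it is also outside $\exists^*\forall\exists^*$, it has a second universal quantifier, and so contains $\forall\forall\exists$ or $\forall\exists\forall$.

The first row of Table 1 is Theorem 13. The second row follows from Theorems 14 and 18. For $P\in\exists^*\forall\exists^*$, the third row follows from Theorems 9 and 17, and the fourth from Theorem 18. The two remaining entries follow from Theorem 19 and the general $\Sigma^1_1$ upper bound [13]. Lemma 5 shows that the row of $\theta$ is computable. ∎

## 7 Conclusion

We have determined the border of decidability for HyperLTL with functional specifications, over all prefixes and all templates. Outside $\exists^*\forall^*$, satisfiability is decidable in exactly two situations: the template has none of the three patterns, or it has only the point pattern and the prefix lies in $\exists^*\forall\exists^*$. The second situation contains the fragment of [2] and is EXPSPACE-complete.

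Two finer questions remain open. For Ackermann prefixes in the last row of Table 1, we prove undecidability but do not determine its degree for every template. In the first row, the NEXPTIME bound is tight for nontrivial templates when an arbitrary prefix is part of the input, but particular prefixes may be easier.
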